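\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{ringthm}{Theorem \ref{th:ring}}
\newtheorem*{splitthm}{Theorem \ref{th:split}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\mZ}{\underline{\Z}}
\newcommand{\tH}{\tilde H}
\newcommand{\ux}{\underline{x}}
\newcommand{\Sp}{\Sigma^\infty_+}
\DeclareMathOperator{\OC}{OC}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Configuration spaces via Mayer--Vietoris]{Bredon cohomology of
Euclidean configuration spaces via Mayer--Vietoris}
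\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a representation $V$ of a finite group $G$ with a nonzero fixed vector,
Dugger and Hazel found a presentation of the $RO(G)$-graded Bredon cohomology
ring of the ordered configuration spaces of $V$. We give a short proof of their
theorem. It requires no calculations in the cohomology of a point, and it does
not assume the non-equivariant result. The same method proves their additive
splitting for representations without fixed vectors, with the vanishing
hypothesis removed and at the level of suspension spectra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{se:intro}

Let $V$ be an orthogonal representation of a finite group $G$. The
\dfn{ordered configuration space} $\OC_k(V)$ is the invariant open subset of
$V^k$ consisting of the tuples $\ux=(x_1,\ldots,x_k)$ with distinct entries.
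Write $H^\star(-)$ for $RO(G)$-graded Bredon cohomology with coefficients in the
constant Mackey functor $\mZ$, and $\M$ for its value on a point. Dugger and
Hazel \cite{DH} proved two main theorems about $H^\star(\OC_k(V))$, and the
purpose of this paper is to give simpler proofs of both:
\begin{enumerate}[(1)]
\item When $V$ contains a trivial summand, we recover their presentation of
$H^\star(\OC_k(V))$ as an $\M$-algebra.
\item For arbitrary $V$, we split $\OC_k(V)$ stably into shifted copies of the
unit sphere $S(V)$. In \cite{DH} this is done after smashing with $H\mZ$, under
a vanishing hypothesis on $(G,V)$. Neither restriction is needed here.
\end{enumerate}

\medskip

The model for these results is the computation of the singular cohomology of
$\OC_k(\R^n)$, $n\geq 2$, due to Arnold \cite{A} for the plane and to Cohen
\cite[Chapter III]{CLM} in general. The direction of $x_i-x_j$ defines a map to
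$S^{n-1}$, and hence a class $\omega_{ij}$ of degree $n-1$. These classes
generate the ring. They square to zero, they are symmetric in $i$ and $j$ up to
the sign $(-1)^n$, and the only further relation is the \dfn{Arnold relation}
$\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=0$.

If $V\supseteq 1$ then $S(V)\cong S^{V-1}$, so the same construction gives
equivariant classes of degree $V-1$. The relations acquire correction terms
involving the Euler class $a_{V-1}\in\M$.

\begin{ringthm}[Dugger--Hazel]
Suppose that $V\supseteq 1$. As a skew-commutative $\M$-algebra,
$H^\star(\OC_k(V))$ is presented by the generators $\omega_{ij}$
($1\leq i\neq j\leq k$) in degree $V-1$ and, for distinct $i,j,l$, the relations
\begin{align}
&\omega_{ij}=(-1)^{|V|}\omega_{ji}+a_{V-1}, \tag{R1}\label{R1}\\
&\omega_{ij}^2=a_{V-1}\omega_{ij}, \tag{R2}\label{R2}\\
&\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}
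 =a_{V-1}(\omega_{ij}+\omega_{jl}+\omega_{li})-a_{V-1}^2. \tag{R3}\label{R3}
\end{align}
\end{ringthm}

The proof in \cite{DH} deletes the diagonals from $V^k$ one at a time, as part
of an induction over a larger class of subspace arrangements. The resulting
cofiber sequences split because certain groups in $\M$ are computed to be zero
(the case $V=2$ is treated separately). This produces a basis with no known
relation to the $\omega_{ij}$. A second argument, using the non-equivariant
theorem and the torsion in $\M$, then compares the two.

We instead add one point at a time. A new point has to avoid the old points, and
it cannot collide with two of them at once. So these conditions can be imposed
successively by Mayer--Vietoris, and each one contributes a free summand whose
generator is visibly one of the $\omega_{ij}$. There are no obstruction groups
to compute and no second basis to compare. The three relations come from cutting
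the support of a Thom class into pieces. Apart from the formal properties of a
skew-commutative cohomology theory, the only input is that $-1$ acts on a Thom
class by the usual sign.

The Mayer--Vietoris squares split as soon as a configuration determines,
equivariantly, a nonzero vector of $V$. Once there are two points the vector
$x_1-x_2$ is available, even if $V^G=0$. This gives the second result.

\begin{splitthm}
For every $V$ and every $k\geq 2$ there is an equivalence of genuine $G$-spectra
\[
\Sp\OC_k(V)\simeq\bigvee_{j=0}^{k-2}
 \bigl(\Sigma^{j(V-1)}\Sp S(V)\bigr)^{\vee a(k,j)},
\]
where $a(k,j)$ is the coefficient of $q^j$ in $\prod_{m=2}^{k-1}(1+mq)$.
\end{splitthm}

\begin{remark}
Several ingredients have earlier sources. Induction on the number of points goes
back to Fadell and Neuwirth \cite{FN}. The monomial basis, and the rewriting
argument in Section~\ref{se:ring}, are the classical ones of \cite{A,CLM} and
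are used in \cite{DH} as well. The closest relative of Section~\ref{se:additive}
is the non-equivariant work of Cohen and Taylor, who studied configuration
spaces through cofibrations and split those of $M\times\R$ after suspension; see
\cite{CT,T}. The description of $\omega_{ij}$ by a half-line, with the resulting
view of (\ref{R1}) and (\ref{R2}), comes from work in Borel cohomology
\cite{P,Mo,DPW}; see especially \cite[Section 2]{DPW}. There the analog of
(\ref{R3}) is a cubic relation divided by the Euler class. We cannot divide by
$a_{V-1}$, which may be zero. Instead we apply the Varchenko--Gelfand identity
for Heaviside functions \cite{VG} on the support of a single class. Relative cup
products also appear, in a different way, in the proof of (\ref{R3}) in
\cite{DH}. No result from any of these papers is assumed below.
\end{remark}

\subsection{Notational conventions}
Representations are finite-dimensional and orthogonal, $|V|$ is the dimension of
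$V$, and $S^V$ is its one-point compactification. All maps and homotopies are
equivariant. The notation $V\supseteq 1$ means that a decomposition
$V=\R\oplus W$ has been chosen, with trivial action on $\R$; thus $W=V-1$. For
general $V$, the symbol $\Sigma^{V-1}$ means $\Sigma^{-1}\Sigma^V$.

\section{Background}
\label{se:background}

This section lists the formal properties of Bredon cohomology that will be used.
A general reference is \cite[Chapter XIII]{M}.

\subsection{Thom classes and Euler classes}
\label{se:thom}
We keep the grading conventions of \cite[Section 2.1]{DH}, under which
$xy=(-1)^{|\alpha||\beta|}yx$ for classes of degrees $\alpha$ and $\beta$. This
is the meaning of \dfn{skew-commutative}.

For a representation $W$, let $\iota\in\tH^W(S^W)$ be the suspension of
$1\in\M^0=\Z$. The suspension isomorphism says that for any $G$-space $B$,
\begin{equation}
\label{eq:susp}
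H^\star(B\times S^W)\ \text{is a free $H^\star(B)$-module on $1$ and $\iota$.}
\end{equation}
Contracting $S^W-0$ to $\infty$ and using excision, we have
\[
\tH^W(S^W)\cong H^W(S^W,S^W-0)\cong H^W(W,W-0).
\]
The \dfn{Thom class} $\tau$ is the image of $\iota$ in the last group, and the
\dfn{Euler class} $a_W$ is the image of $\tau$ in $H^W(W)=\M^W$.

The forgetful map from $\tH^W(S^W)$ to singular cohomology is an isomorphism,
since suspension identifies it with the restriction $\mZ(G/G)\to\mZ(G/e)$. The
map $w\mapsto -w$ has underlying degree $(-1)^{|W|}$, and therefore
\begin{equation}
\label{eq:sign}
(-\mathrm{id}_W)^*\tau=(-1)^{|W|}\tau.
\end{equation}

\subsection{Classes with supports}
\label{se:supports}
Let $X$ be a $G$-manifold and $Z\subseteq X$ a closed invariant subset. A class
\dfn{supported on} $Z$ is an element $u\in H^\star(X,X-Z)$. By a \dfn{piece} of
$Z$ we mean an invariant subset $A$ that is open and closed in $Z$. Put
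$A'=Z-A$. The open sets $X-A$ and $X-A'$ cover $X$, so the relative
Mayer--Vietoris sequence gives
\[
H^\star(X,X-Z)\cong H^\star(X,X-A)\oplus H^\star(X,X-A').
\]
Let $u[A]\in H^\star(X)$ be the image of the first component of $u$. In
particular, $u[Z]$ is the image of $u$ itself. There are three rules:
\begin{enumerate}[(a)]
\item $u[A]$ is additive under disjoint unions of pieces.
\item If $v$ is supported on $Z'$ and $B$ is a piece of $Z'$, then $uv$ is
supported on $Z\cap Z'$ and $u[A]\cdot v[B]=(uv)[A\cap B]$.
\item If $N$ is an invariant open set with $N\cap Z=A$, then $u[A]$ is
determined by the restriction of $u$ to $(N,N-A)$.
\end{enumerate}
Rule (a) follows from the uniqueness of the components. For (b), write each of
$u$ and $v$ as the sum of its two components. The four products are supported on
disjoint pieces of $Z\cap Z'$, so they are the components of $uv$. For (c),
restriction to $(N,N-A)$ kills the second summand above, and is an isomorphism
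on the first by excision.

\section{Relations among the generators}
\label{se:relations}

In this section $V=\R\oplus W$, and we write the points of a configuration as
$x_i=(t_i,w_i)$. Radial projection to $S(V)$ followed by stereographic
projection is a $G$-homotopy equivalence
\[
s\colon V-0\to S^W,\qquad s(t,w)=\frac{w}{t+\sqrt{t^2+\|w\|^2}},
\]
where the negative $t$-axis is sent to $\infty$. Define
$\omega_{ij}\in H^W(\OC_k(V))$ to be the pullback of $\iota$ along
$\ux\mapsto s(x_i-x_j)$.

Let $\theta_{ij}$ be the pullback of $\tau$ along $\ux\mapsto w_i-w_j$. This
class is supported on
\[
Z_{ij}=\{\ux\in\OC_k(V)\mid w_i=w_j\}.
\]
Since $t_i\neq t_j$ on $Z_{ij}$, this set falls into the two pieces $t_i>t_j$
and $t_j>t_i$. We will name pieces by the inequalities that define them.

\begin{lemma}
\label{le:pieces}
We have $a_W=\theta_{ij}[Z_{ij}]$ and $\omega_{ij}=\theta_{ij}[t_i>t_j]$.
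\end{lemma}

\begin{proof}
The first formula is the definition of $a_W$, pulled back to $\OC_k(V)$. For the
second, let $N=\{\ux\mid t_i>t_j\}$ and $A=N\cap Z_{ij}$. Then $A$ is the zero
set of $s(x_i-x_j)$. So $\omega_{ij}$ is the image of a class supported on $A$,
whose restriction to $N$ is the pullback of $\tau$ along $s(x_i-x_j)$. On $N$
this map is a positive multiple of $w_i-w_j$, so the two are linearly homotopic
as maps $(N,N-A)\to(W,W-0)$. Now apply rule (c).
\end{proof}

\begin{prop}
\label{pr:relations}
The classes $\omega_{ij}$ satisfy \textup{(\ref{R1})}, \textup{(\ref{R2})}, and
\textup{(\ref{R3})}.
\end{prop}

\begin{proof}
By (\ref{eq:sign}) we have $\theta_{ij}=(-1)^{|W|}\theta_{ji}$. So
Lemma~\ref{le:pieces} and rule (a) give
\[
a_W=\theta_{ij}[t_i>t_j]+\theta_{ij}[t_j>t_i]
   =\omega_{ij}+(-1)^{|W|}\omega_{ji},
\]
which is (\ref{R1}). By rule (b), both sides of (\ref{R2}) are equal to
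$\theta_{ij}^2[t_i>t_j]$.

For (\ref{R3}), call the three indices $1,2,3$. The product
$\theta_{12}\theta_{23}$ is the pullback of
$\tau\times\tau\in H^\star(W^2,W^2-0)$ along $(w_1-w_2,\,w_2-w_3)$. Rotating the
indices composes this map with $(y,z)\mapsto(z,-y-z)$. The latter belongs to the
path-connected group $\SL_2(\R)$, which acts on $(W^2,W^2-0)$ by $G$-maps, and
so it is homotopic to the identity. Hence
\[
\theta_{12}\theta_{23}=\theta_{23}\theta_{31}=\theta_{31}\theta_{12}
\]
as classes supported on $T=\{\ux\mid w_1=w_2=w_3\}$. Call this class $\Theta$.
For each cyclic rotation $(i,j,l)$ of $(1,2,3)$, rule (b) applied to
$\Theta=\theta_{ij}\theta_{jl}$ gives
\[
\omega_{ij}\omega_{jl}=\Theta[t_i>t_j>t_l],\qquad
a_W\omega_{jl}=\Theta[t_j>t_l],\qquad
a_W^2=\Theta[T].
\]
Cut $T$ into six pieces $P$ according to the order of the distinct numbers
$t_1,t_2,t_3$, and expand both sides of (\ref{R3}) by rule (a). If exactly $n$
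of the inequalities $t_1>t_2$, $t_2>t_3$, $t_3>t_1$ hold on $P$, then
$\Theta[P]$ has coefficient $\binom n2$ on the left and $n-1$ on the right.
These agree because $n$ is $1$ or $2$.
\end{proof}

\section{The additive structure}
\label{se:additive}

In this section we pass from $\OC_m(V)$ to $\OC_{m+1}(V)$ in $m$ steps. Let $V$
be arbitrary, fix $m\geq 1$, and put $B=\OC_m(V)$. Consider the invariant open
subsets
\[
U_i=\{(\ux,v)\mid v\neq x_i\}
\qquad\text{and}\qquad
Y_i=U_1\cap\cdots\cap U_i
\qquad(1\leq i\leq m)
\]
of $Y_0=B\times V$. Thus $Y_0\simeq B$ and $Y_m=\OC_{m+1}(V)$. We need two
observations. First, if $v=x_i$ then $v$ differs from $x_1,\ldots,x_{i-1}$, and
so
\begin{equation}
\tag{$*$}\label{eq:cover}
Y_{i-1}\cup U_i=Y_0,\qquad Y_{i-1}\cap U_i=Y_i.
\end{equation}
Second, the shear $(\ux,v)\mapsto(\ux,v-x_i)$ is a homeomorphism of pairs over
$B$
\begin{equation}
\tag{$**$}\label{eq:shear}
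(Y_0,U_i)\cong B\times(V,V-0).
\end{equation}

\subsection{Representations with a trivial summand}
Here the cohomology of $U_i$ is given by the suspension isomorphism.

\begin{prop}
\label{pr:free}
If $V\supseteq 1$, then $H^\star(\OC_{m+1}(V))$ is a free module over
$H^\star(\OC_m(V))$ with basis $1,\omega_{m+1,1},\ldots,\omega_{m+1,m}$.
\end{prop}

\begin{proof}
Let $\Lambda=H^\star(B)=H^\star(Y_0)$, and let $\iota_i\in H^W(U_i)$ be the
pullback of $\iota$ along $s(v-x_i)$. By (\ref{eq:shear}) and (\ref{eq:susp}),
$H^\star(U_i)$ is free over $\Lambda$ on $1$ and $\iota_i$. In particular
$\Lambda\to H^\star(U_i)$ is injective, so the Mayer--Vietoris sequence of
(\ref{eq:cover}) reduces to a short exact sequence of $\Lambda$-modules
\[
0\longrightarrow\Lambda\longrightarrow
H^\star(Y_{i-1})\oplus\Lambda\oplus\Lambda\iota_i
\longrightarrow H^\star(Y_i)\longrightarrow 0.
\]
The middle component of the first map is the identity. Cancelling it shows that
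restriction gives an isomorphism
$H^\star(Y_{i-1})\oplus\Lambda\iota_i\cong H^\star(Y_i)$. By induction
$H^\star(Y_m)$ is free on $1$ and the restrictions of $\iota_1,\ldots,\iota_m$.
These restrictions are the classes $\omega_{m+1,i}$, by definition.
\end{proof}

Call a monomial \dfn{admissible} if it has the form $y_2y_3\cdots y_k$, where
each $y_m$ is one of $1,\omega_{m,1},\ldots,\omega_{m,m-1}$. Since
$\OC_1(V)=V$ is contractible, induction on $k$ gives the following.

\begin{cor}
\label{co:basis}
If $V\supseteq 1$, the admissible monomials form an $\M$-basis of
$H^\star(\OC_k(V))$. \qed
\end{cor}

The number of admissible monomials with $j$ factors different from $1$ is the
coefficient of $q^j$ in $\prod_{m=1}^{k-1}(1+mq)$. This is the unsigned Stirling
number $c(k,k-j)$.

\subsection{Arbitrary representations}
We now apply the same open covers to suspension spectra. This subsection is not
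needed for Theorem~\ref{th:ring}.

\begin{thm}
\label{th:split}
For every $V$ and every $k\geq 2$ there is an equivalence of genuine $G$-spectra
\[
\Sp\OC_k(V)\simeq\bigvee_{j=0}^{k-2}
 \bigl(\Sigma^{j(V-1)}\Sp S(V)\bigr)^{\vee a(k,j)},
\]
where $a(k,j)$ is the coefficient of $q^j$ in $\prod_{m=2}^{k-1}(1+mq)$.
\end{thm}

\begin{proof}
Let $m\geq 2$. The open cover (\ref{eq:cover}) gives a homotopy pushout of
$G$-spaces, as one sees on each fixed set. Therefore
\[
\xymatrix{
\Sp Y_i\ar[r]\ar[d] & \Sp U_i\ar[d]\\
\Sp Y_{i-1}\ar[r] & \Sp Y_0
}
\]
is a homotopy pushout of $G$-spectra, and so also a homotopy pullback. By
(\ref{eq:shear}) the right vertical map is induced by the inclusion
$B\times(V-0)\to B\times V$. Its cofiber is $\Sigma^V\Sp B$, so its fiber is
$\Sigma^{V-1}\Sp B$. It has the right homotopy inverse
$(\ux,v)\mapsto(\ux,x_1-x_2)$. The left vertical map, being a pullback, has the
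same fiber and also has a right inverse. Hence
$\Sp Y_i\simeq\Sp Y_{i-1}\vee\Sigma^{V-1}\Sp B$. Taking $i=1,\ldots,m$ gives
\[
\Sp\OC_{m+1}(V)\simeq\Sp\OC_m(V)\wedge\bigl(S^0\vee(S^{V-1})^{\vee m}\bigr).
\]
Start from $\OC_2(V)\cong V\times(V-0)\simeq S(V)$, apply this formula for
$m=2,\ldots,k-1$, and expand the smash product.
\end{proof}

\begin{remark}
Dividing $\sum_j c(k,k-j)q^j$ by $1+q$ shows that
\[
a(k,j)=\sum_{i=0}^{j}(-1)^i\,c(k,k-j+i),
\]
which is how these numbers are defined in \cite{DH}; note that $a(k,k-1)=0$. So
smashing Theorem~\ref{th:split} with $H\mZ$ gives the splitting of
$H\mZ$-modules in \cite[Section 4]{DH}, now for all $G$ and $V$. The condition
$k\geq 2$ is implicit there, since $\OC_1(V)$ is contractible.
\end{remark}

\section{The ring structure}
\label{se:ring}

It remains to check that the relations of Section~\ref{se:relations} suffice to
rewrite every product in terms of the basis of Section~\ref{se:additive}.

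\begin{thm}[Dugger--Hazel]
\label{th:ring}
Suppose that $V\supseteq 1$. As a skew-commutative $\M$-algebra,
$H^\star(\OC_k(V))$ is presented by the generators $\omega_{ij}$
($1\leq i\neq j\leq k$) in degree $V-1$ and the relations \textup{(\ref{R1})},
\textup{(\ref{R2})}, and \textup{(\ref{R3})}.
\end{thm}

\begin{proof}
Let $R_k$ be the algebra with this presentation. Proposition~\ref{pr:relations}
gives an algebra map $R_k\to H^\star(\OC_k(V))$, and by
Corollary~\ref{co:basis} it carries the admissible monomials to a basis. It is
therefore an isomorphism provided that these monomials span $R_k$ over $\M$.

We prove that they do by induction on $k$, starting from $R_1=\M$. Let $Q$ be
the image of $R_{k-1}$ in $R_k$, and set
\[
L=Q+Q\omega_{k,1}+\cdots+Q\omega_{k,k-1}.
\]
We must show that $L=R_k$. By (\ref{R1}), $L$ contains all of the generators. By
skew-commutativity it is closed under multiplication by $Q$ on either side. So
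it suffices to show that $\omega_{kj}\omega_{ki}\in L$ for all $i,j<k$, since
then $L$ is a subalgebra. For $i=j$ this follows from (\ref{R2}). For $i\neq j$,
take $l=k$ in (\ref{R3}). Every term other than $\omega_{jk}\omega_{ki}$ lies in
$L$, so this term does too. Then (\ref{R1}) gives
\[
\omega_{kj}\omega_{ki}
 =(-1)^{|V|}\omega_{jk}\omega_{ki}+a_{V-1}\omega_{ki}\in L. \qedhere
\]
\end{proof}

\end{document}
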